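# An elementary proof of the boundedness criterion for quasiconformal composition operators on the Bergman space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Guo and Wang proved that composition with a $K$-quasiconformal homeomorphism $\varphi$ of the disk is bounded from the Bergman space to $L^2$ if and only if $\varphi^{-1}$ is Lipschitz on the circle, and they estimated the norm from both sides. We prove the whole theorem by one integration by parts and two length–area estimates. No Carleson measure theorem or distortion theorem is used. The proof also reduces the constant in the upper estimate from exponential in $K$ to the optimal order $\sqrt K$.

## 1. Introduction

Let $\mathbb D$ be the unit disk and $\mathbb T$ its boundary. Write $dA=dx\,dy/\pi$, let $\|\cdot\|$ be the norm of $L^2=L^2(\mathbb D,dA)$, and let $L^2_a$ be the subspace of holomorphic functions.

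Throughout, $\varphi$ is a $K$-quasiconformal homeomorphism of $\mathbb D$ onto itself. This means that $\varphi\in W^{1,2}_{\rm loc}$ and $|D\varphi|^2\le KJ_\varphi$ a.e., where $|D\varphi|=|\varphi_z|+|\varphi_{\bar z}|$ and $J_\varphi$ is the Jacobian. We also write $\varphi$ for its homeomorphic extension to $\overline{\mathbb D}$. Put $g=\varphi^{-1}$ and $C_\varphi f=f\circ\varphi$.

We compare three quantities, each possibly infinite:

$$
N=\sup_{f\in L^2_a,\ \|f\|\le1}\|f\circ\varphi\|,\qquad
M=\sup_{z\in\mathbb D}\frac{1-|z|}{1-|\varphi(z)|},\qquad
L=\sup_{\alpha\ne\beta}\frac{|g(e^{i\beta})-g(e^{i\alpha})|}{|\beta-\alpha|}.
$$

By Fatou's lemma applied to Taylor polynomials, $N$ is unchanged if $f$ ranges only over polynomials. Hence $C_\varphi$, defined initially on $H^\infty$, extends to a bounded operator $L^2_a\to L^2$ exactly when $N<\infty$, and then $\|C_\varphi\|=N$.

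Let $\psi_K(r)$ be the supremum of $|h(z)|$ over $|z|=r$ and over all $K$-quasiconformal homeomorphisms $h$ of $\mathbb D$ fixing $0$.

**Theorem A** (Fang–Guo–Wang [5, Theorem 2]). *The operator $C_\varphi:L^2_a\to L^2$ is bounded if and only if $\varphi^{-1}$ is Lipschitz on $\mathbb T$. In that case, if $\varphi(0)=0$,*

$$
c_2(K)\,M\le\|C_\varphi\|\le\frac{c_1}{1-\psi_K(1/2)^2}\,M,
$$

*where $c_1$ is universal and $c_2(K)>0$ depends only on $K$.*

### Previous proofs

The proof in [5] obtains the upper bound from the Hersch–Pfluger distortion theorem and a comparison of Toeplitz operators. The authors state that $c_1=147$ is admissible. The lower bound uses the Iwaniec–Nolder mean value inequality for quasiregular maps. The link between $M$ and $L$ uses two results of Astala and Koskela [4] on the averaged derivative.

The simplest earlier proof I know is that of Adamowicz and González [1]. It proves the equivalence for every exponent $0<p<\infty$, but does not state the norm estimates. It is short because it quotes two substantial theorems. The Carleson measure theorem for Bergman spaces turns boundedness into an area condition on hyperbolic disks. The circular distortion theorem, applied to those disks and to boundary arcs, turns the area condition into the Lipschitz condition.

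### What is new

We prove the following cycle of inequalities directly, using none of the theorems just named.

**Theorem B.** *With no normalization of $\varphi$,*

$$
\text{(a)}\ \ N\le(3+\sqrt{2K})\,M,\qquad
\text{(b)}\ \ L\le\sqrt K\,N,\qquad
\text{(c)}\ \ M\le2e^{3\sqrt K}L.
$$

*Consequently Theorem A holds with $c_1=7$ and $c_2(K)=e^{-3\sqrt K}/(2\sqrt K)$.*

Each inequality comes from Cauchy–Schwarz and one change of variables. No hyperbolic disks, coverings, quasisymmetry or normal families appear. Inequality (b) is sharp for every $K$. The order $\sqrt K$ in (a) is optimal, whereas the factor $(1-\psi_K(1/2)^2)^{-1}$ in Theorem A grows exponentially in $K$ (see [2, Chapter 10]).

The techniques themselves are classical. The proof of (a) follows the familiar practice of changing variables in an integral of the derivative, as in Shapiro [8], with a Hardy inequality in place of the Littlewood–Paley identity. For related derivative characterizations of quasiconformal and quasiregular Bergman classes, see [6] and its introduction. Parts (b) and (c) use the length–area method of Grötzsch and Ahlfors. Boundary-to-interior estimates like (c) are known; see [3] and the work of Martio and Näkki cited there.

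## 2. What is assumed

Besides the boundary extension, which is part of the statement of Theorem A, we use three basic facts (see [7]).

1. The inverse $g$ is also $K$-quasiconformal.
2. For Borel $\rho\ge0$, we have $\int(\rho\circ\varphi)J_\varphi\,dA=\int\rho\,dA$, and likewise for $g$.
3. A continuous $W^{1,2}_{\rm loc}$ function on $\mathbb D$ is locally absolutely continuous on the part in $\mathbb D$ of almost every ray from, and almost every circle about, any given point. Its derivative along these curves is given by the chain rule.

Facts 1 and 2 and the distortion inequality give, for every Borel function $\rho$ on $\mathbb D$,

$$
\|(\rho\circ\varphi)\,D\varphi\|\le\sqrt K\,\|\rho\|,
\qquad
\|\rho\,Dg\|\le\sqrt K\,\|\rho\circ\varphi\|. \tag{1}
$$

Here $\|\rho\,Dg\|$ means the $L^2$ norm of $|\rho|\,|Dg|$, and similarly elsewhere. We write $\delta(z)=1-|z|$, so that $M$ is the least constant with $\delta\le M\,\delta\circ\varphi$.

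## 3. The proof

### Proof of (a)

Assume $M<\infty$. Let $f=\sum a_nw^n$ be a polynomial and put $u=f\circ\varphi$. Then $u$ is bounded, and $|Du|=|f'\circ\varphi|\,|D\varphi|$ lies in $L^2$ by (1).

Along a radius, the function $r^2(1-r)|u|^2$ vanishes at both ends. Its derivative is $r\big[(3\delta-1)|u|^2+r\delta\,\partial_r|u|^2\big]$. Integrating in $r$ and $\theta$ gives

$$
\|u\|^2=\int_{\mathbb D}\big(3\delta|u|^2+r\delta\,\partial_r|u|^2\big)\,dA .
$$

By Cauchy–Schwarz,

$$
\|u\|\le3\|\delta u\|+2\|\delta\,Du\|. \tag{2}
$$

Since $\|f\|^2=\sum|a_n|^2/(n+1)$, Cauchy–Schwarz and termwise integration give, respectively,

$$
|f(w)|\le\frac{\|f\|}{1-|w|^2}\le\frac{\|f\|}{\delta(w)},
\qquad
\|\delta f'\|^2=\sum\frac{n}{2n+1}\,\frac{|a_n|^2}{n+1}\le\frac{\|f\|^2}{2}. \tag{3}
$$

Now use $\delta\le M\,\delta\circ\varphi$. The first part of (3) gives $\delta|u|\le M\|f\|$ pointwise. The second part, together with (1) for $\rho=\delta f'$, gives

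$$
\|\delta\,Du\|\le M\sqrt K\,\|\delta f'\|\le M\sqrt{K/2}\,\|f\|.
$$

Substituting both bounds in (2) proves (a). ∎

### Proof of (b)

The idea is to test $C_\varphi$ on functions $w^nq(w)$, whose mass moves to the boundary as $n\to\infty$.

Assume $N<\infty$. Let $I=[\alpha,\beta]$ have length $\ell\in(0,2\pi)$. The function $\omega(r)=|g(re^{i\beta})-g(re^{i\alpha})|$ is continuous on $[0,1]$.

Given $\varepsilon>0$, choose a polynomial $q$ with

$$
|q(e^{i\theta})|>1\ \text{ for }\theta\in I,\qquad \int_0^{2\pi}|q(e^{i\theta})|^2\,d\theta<\ell+\varepsilon.
$$

Weierstrass's theorem provides a trigonometric polynomial with these properties, and multiplying it by a power of $e^{i\theta}$ gives $q$. By continuity there is $r_0<1$ such that $|q(re^{i\theta})|>1$ for $\theta\in I$ and $r_0<r<1$. For almost every such $r$, Cauchy–Schwarz gives

$$
\omega(r)^2\le\ell\int_I|Dg(re^{i\theta})|^2\,d\theta\le\ell\int_0^{2\pi}|q(re^{i\theta})|^2\,|Dg(re^{i\theta})|^2\,d\theta .
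$$

Multiply by $r^{2n+1}$ and integrate. By (1) we have $\|w^nq\,Dg\|\le\sqrt K\,N\|w^nq\|$, so

$$
\int_{r_0}^1\omega(r)^2\,r^{2n+1}\,dr\le\ell KN^2\int_0^1\Big(\int_0^{2\pi}|q(re^{i\theta})|^2\,d\theta\Big)r^{2n+1}\,dr .
$$

As $n\to\infty$, the probability measures $(2n+2)r^{2n+1}dr$ concentrate at $r=1$. Hence $\omega(1)^2\le KN^2\ell(\ell+\varepsilon)$. Letting $\varepsilon\to0$ proves (b). ∎

### Proof of (c)

Assume $L<\infty$. We show that

$$
|g(w)-g(\zeta)|\le2e^{3\sqrt K}L\,|w-\zeta|\qquad(w\in\mathbb D,\ \zeta\in\mathbb T). \tag{4}
$$

Taking $\zeta$ nearest to $w$ then gives $\delta(g(w))\le2e^{3\sqrt K}L\,\delta(w)$, which is (c).

Put $a=|w-\zeta|$ and define $T$ by $|g(w)-g(\zeta)|=2Lae^T$. We must show that $T\le3\sqrt K$, so assume $T>0$. For $0<s<T$, let $\gamma_s$ be the arc in $\mathbb D$ of the circle with center $g(\zeta)$ and radius $t=2Lae^s$. It has two endpoints on $\mathbb T$ and length at most $\pi t$. Its image $\varphi(\gamma_s)$ has two properties.

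* *It comes within distance $a$ of $\zeta$.* The $g$-image of the segment $[\zeta,w]$ joins $g(\zeta)$ to $g(w)$, so it meets $\gamma_s$. Thus $\varphi(\gamma_s)$ meets the segment.
* *Both its endpoints are at distance at least $ae^s$ from $\zeta$.* A chord of $\mathbb T$ is at least half as long as the shorter arc it subtends. So each endpoint $\eta$ satisfies $t=|g(\eta)-g(\zeta)|\le2L|\eta-\zeta|$.

Therefore $\varphi(\gamma_s)$ crosses the annulus $a<|v-\zeta|<ae^s$ twice.

Let $\rho(v)=1/|v-\zeta|$ when $a<|v-\zeta|<ae^T$, and $\rho(v)=0$ otherwise. Since $\mathbb D$ lies in a half-plane with $\zeta$ on its boundary, $\|\rho\|^2\le T$. Each crossing has $\rho$-length at least $s$, so for almost every $s$,

$$
4s^2\le\Big(\int_{\gamma_s}(\rho\circ\varphi)\,|D\varphi|\,|dz|\Big)^2\le\pi t\int_{\gamma_s}(\rho\circ\varphi)^2\,|D\varphi|^2\,|dz|.
$$

Integrate over $0<s<T$, using $t\,ds=dt$ and $|dz|\,dt=\pi\,dA$. By (1),

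$$
\tfrac43T^3\le\pi^2\|(\rho\circ\varphi)\,D\varphi\|^2\le\pi^2KT .
$$

Hence $T\le\frac\pi2\sqrt{3K}<3\sqrt K$. ∎

### Deduction of Theorem A

By (a), (b) and (c), if one of $N$, $M$, $L$ is finite then all three are, and

$$
\frac{e^{-3\sqrt K}}{2\sqrt K}\,M\le\|C_\varphi\|\le(3+\sqrt{2K})\,M .
$$

The map $z\mapsto z|z|^{1/K-1}$ is $K$-quasiconformal, so $\psi_K(1/2)\ge2^{-1/K}$. Thus $1-\psi_K(1/2)^2\le1-4^{-1/K}\le(\log4)/K$, and

$$
(3+\sqrt{2K})\big(1-\psi_K(1/2)^2\big)\le(3+\sqrt2)\log4<7 .
$$

This completes the proof of Theorems A and B. ∎

## 4. Complements

Nothing in this section is needed for the proof above.

**Sharpness.** Let $g(re^{i\theta})=re^{ih(\theta)}$, where $h$ is the piecewise linear homeomorphism of $[0,2\pi]$ with slope $K$ on $[0,2\pi/(K+1)]$ and slope $1/K$ elsewhere. Then $\varphi=g^{-1}$ is $K$-quasiconformal and fixes $0$, with $M=1$ and $L=K$. Since $J_g=h'\le K$, we have $N\le\sqrt K$, and (b) forces $N=\sqrt K$. So equality holds in (b), and the constant in (a) cannot be smaller than $\sqrt K$.

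**Other exponents.** The same argument covers the range $0<p<\infty$ treated in [1]. Let $N_p^2$ be the best constant in $\int|f\circ\varphi|^p\,dA\le N_p^2\int|f|^p\,dA$ for holomorphic $f$. In the proof of (b), replace $|q|^2$ by $|q|^p$ and $2n$ by $pn$. This gives $L\le\sqrt K N_p$.

In the proof of (a), take $u=F\circ\varphi$ with $F=(|f|^2+\varepsilon)^{p/4}$. Since $\log F$ is subharmonic, $\Delta(F^2)\ge4|\nabla F|^2$. The sub-mean value inequality gives $\delta F\le\|F\|$, and Green's formula gives

$$
4\|\delta\nabla F\|^2\le\int(1-|w|^2)^2\,\Delta(F^2)\,dA=\int(16|w|^2-8)F^2\,dA\le8\|F\|^2 .
$$

These two bounds replace (3). Letting $\varepsilon\to0$ yields $N_p\le(3+2\sqrt{2K})M$.

**The essential norm.** Suppose $C_\varphi$ is bounded, and let $M_\infty=\limsup_{|z|\to1}\delta(z)/\delta(\varphi(z))$. Then

$$
L/\sqrt K\le\|C_\varphi\|_e\le\sqrt{2K}\,M_\infty. \tag{5}
$$

To see this, recall that $\|C_\varphi\|_e$ is the supremum of $\limsup\|C_\varphi f_n\|$ over weakly null sequences $(f_n)$ in the unit ball. By density we may take the $f_n$ to be polynomials. The proof of (b) tests $C_\varphi$ only on the weakly null sequences $\sqrt{n+1}\,w^nq$, so it gives the left inequality.

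For the right inequality, apply (2) to $u_n=f_n\circ\varphi$. Both $f_n$ and $f_n'$ tend to $0$ locally uniformly. Since $\delta|u_n|\le M$, dominated convergence gives $\|\delta u_n\|\to0$. By (1) and (3),

$$
\limsup\|\delta\,Du_n\|\le\sqrt K\,\limsup\|(\delta\circ g)f_n'\|\le\sqrt{K/2}\,M_\infty .
$$

This proves (5). Together with (c) and $M_\infty\le M$, it recovers the essential norm estimate of [5, Theorem 3]. Since $g$ maps $\mathbb T$ onto itself, $L\ge1$, so (5) also shows that $C_\varphi$ is never compact.
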